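\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\KK}{\mathbb K}
\newcommand{\wt}{\operatorname{wt}}

\newtheorem*{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof that rigidity does not imply substitution rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kikteva recently answered a question of Freudenburg by showing that, for every $m\ge 3$, some irreducible polynomial in $m$ variables is rigid but not substitution-rigid. We give a short self-contained proof, using one trinomial formula for all $m$. Rigidity follows from a parity argument, and the substitution comes from Brahmagupta's identity.
\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be a field of characteristic zero. A $\KK$-derivation $D$ of a $\KK$-algebra is \emph{locally nilpotent} (an \emph{LND}) if every element is killed by some power of $D$. A polynomial $P\in R=\KK[X_1,\dots,X_m]$ is called
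\begin{itemize}
\item \emph{rigid} if no nonzero LND of $R$ kills $P$;
\item \emph{substitution-rigid} if, for every affine $\KK$-domain $B$, every LND $D$ of $B$ and all algebraically independent $a_1,\dots,a_m\in B$, the equality $D(P(a_1,\dots,a_m))=0$ implies $Da_1=\dots=Da_m=0$.
\end{itemize}
Substitution rigidity implies rigidity, and Freudenburg \cite[Question 11.9]{F} asked whether the converse holds.

\subsection*{Previous results}
The converse holds for irreducible polynomials in $\mathbb C[X_1,X_2]$, by Kaliman and Makar-Limanov \cite[Corollary 2.1]{KML}, and for binomials over an algebraically closed field, by Kikteva \cite{Kbin}. In \cite[Theorem 1]{K}, Kikteva proved that it fails in general: for algebraically closed $\KK$ and every $m\ge3$ there is an irreducible counterexample, and one can take $B=\KK[x_1,\dots,x_m]$ and $D=\partial/\partial x_3$.

To our knowledge, hers is the only earlier proof. It has three cases, each of which quotes a further theorem to establish rigidity.
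\begin{itemize}
\item For $m=3$ the example is $Q=X_1^2+X_2^3+X_3^3$. The proof uses the theorem that the Pham--Brieskorn ring $R/(Q)$ has no nonzero LND \cite[Theorem 9.7]{F}; see also \cite[Lemma 4]{KZ} and \cite[Theorem 7.1]{FM}.
\item For $m=4$ the example is $Q^2+X_4^3$. The proof also uses the Second AB Theorem \cite[Theorem 2.50]{F}.
\item For $m\ge5$ the example is $Q^N+X_4^N+\dots+X_m^N$, where $N=(m-2)(m-3)$. The proof also uses a many-term generalization of the ABC theorem for LNDs \cite[Theorem 3.3]{Kabc}.
\end{itemize}
The last two cases are then reduced to the first by extending the ground field, and each has its own irreducibility argument. The substitution is verified by expansion and a Jacobian determinant.

\subsection*{What is new}
We prove Kikteva's theorem in the following form. Write $X,Y,Z$ for $X_1,X_2,X_3$, and put $W=X_4\cdots X_m$, with $W=1$ if $m=3$.

\begin{theorem}
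For every field $\KK$ of characteristic zero and every $m\ge3$, the polynomial
\[
P=X^2-W^2Z(Y^2-Z^2)
\]
is irreducible and rigid, but not substitution-rigid. More precisely, there are algebraically independent $a_1,\dots,a_m\in\KK[x_1,\dots,x_m]$ such that $\partial/\partial x_3$ kills $P(a_1,\dots,a_m)$ but does not kill $a_1$.
\end{theorem}

The main contribution is the simpler proof. It has no case distinction on $m$ and quotes no result about LNDs. One parity argument replaces all three theorems listed above, as well as the passage to a quotient ring and the field extension. A new substitution, obtained by multiplying two norms, makes both the required identity and the algebraic independence easy to see. As a by-product, the example has only three terms for every $m$, and its degree $2m-3$ is linear in $m$ rather than quadratic.

The starting point is Kikteva's: for $m=3$ and algebraically closed $\KK$, our $P$ is her $Q$ after a linear change of variables. The degree function of an LND and the passage to its top homogeneous part are standard \cite[Chapter 1]{F}; we include their proofs. The idea of studying LNDs through weights modulo an integer has been used before, for example in \cite{FM}.

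\section{Proof of the theorem}

\subsection{Irreducibility}
As a polynomial in $X$, the polynomial $P$ satisfies Eisenstein's criterion at the prime $Z$ of $\KK[X_2,\dots,X_m]$. Being monic, it is irreducible in $R$.

\subsection{Rigidity}
Write $P=X^2-\ell_1\cdots\ell_r$, where $r=2m-3$ and the $\ell_i$ are, in some order, the linear forms
\[
Z,\quad Y-Z,\quad Y+Z,\quad X_4,\ X_4,\quad\dots,\quad X_m,\ X_m .
\]
Note that $r$ is odd, and that any $r-1$ members of this list span all linear forms in $X_2,\dots,X_m$. Give $X$ weight $r$ and every other variable weight $2$. Then $P$ is homogeneous, and
\begin{equation}\label{odd}
\text{every homogeneous polynomial of odd weight is divisible by $X$.}
\end{equation}
Suppose that a nonzero LND $D$ of $R$ kills $P$.

\smallskip
\emph{Two standard facts.}
First, we may assume that $D$ shifts all weights by the same integer $d$. Indeed, $D$ is a finite sum of derivations $D_j$, where $D_j$ shifts weights by $j$. Let $d$ be the largest index with $D_d\neq0$. For homogeneous $f$, the polynomial $D_d^nf$ is the component of $D^nf$ of weight $\wt f+nd$. Hence $D_d$ is an LND that kills $P$, and we replace $D$ by $D_d$.

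Second, for $f\ne0$ let the \emph{$D$-degree} $|f|$ be the largest $n\ge0$ with $D^nf\ne0$. If $|f|=i$ and $|g|=j$, the Leibniz rule gives $D^{i+j}(fg)=\binom{i+j}{i}D^if\,D^jg$, which is nonzero and killed by $D$. Thus
\begin{equation}\label{add}
|fg|=|f|+|g|.
\end{equation}

\emph{The parity argument.}
Order the factors so that $|\ell_1|\ge|\ell_2|\ge\dots\ge|\ell_r|$. Then $|\ell_2|>0$. Otherwise $D$ would kill $\ell_2,\dots,\ell_r$, hence $X_2,\dots,X_m$, and then $0=DP=2X\,DX$ would force $D=0$.

Since $D(X^2)=D(\ell_1\cdots\ell_r)$, the polynomials $X^2$ and $\ell_1\cdots\ell_r$ have the same $D$-degree. By \eqref{add},
\[
2|X|=|\ell_1|+\dots+|\ell_r|\ge 2|\ell_2|>0 .
\]
So $DX$ and $D\ell_2$ are both nonzero, and both have $D$-degree less than $|X|$. By \eqref{add}, neither is divisible by $X$. But they are homogeneous of weights $r+d$ and $2+d$, and one of these weights is odd. This contradicts \eqref{odd}. Hence $P$ is rigid.

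\subsection{The substitution}
Let $B=\KK[x_1,\dots,x_m]$. Write $x,y,z$ for $x_1,x_2,x_3$, and put $w=x_4\cdots x_m$, with $w=1$ if $m=3$. The polynomials
\[
u=1+y^2z,\qquad v=2z+y^2z^2
\]
satisfy Pell's equation $u^2-vy^2=1$. Put
\[
p=xu+yv^2,\qquad q=xy+uv,
\]
so that $p\pm q\sqrt v=(x\pm v\sqrt v)(u\pm y\sqrt v)$. Multiplying the equations for the two signs gives Brahmagupta's identity
\[
p^2-vq^2=(x^2-v^3)(u^2-vy^2)=x^2-v^3 .
\]
Now take $(a_1,\dots,a_m)=(wp,\,q,\,v,\,x_4,\dots,x_m)$. Then
\[
P(a_1,\dots,a_m)=w^2(p^2-vq^2+v^3)=w^2x^2,
\]
which is killed by the LND $\partial/\partial z$. On the other hand $\partial a_1/\partial z\ne0$, since its value at $z=0$ is $wxy^2$.

It remains to check algebraic independence. The field $L=\KK(a_1,\dots,a_m)$ contains $x_4,\dots,x_m$ and $p,q,v$. Since $x^2-v^3\neq0$, the equations
\[
x^2=p^2-vq^2+v^3,\qquad (x^2-v^3)\,y=xq-vp,\qquad y^2z^2+2z=v
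\]
show in turn that $x$, $y$ and $z$ are algebraic over $L$. So $L$ has transcendence degree $m$ over $\KK$, and its $m$ generators $a_1,\dots,a_m$ are algebraically independent. This proves the theorem. \qed

\begin{remark}
Over an algebraically closed field, three is the least possible number of terms in a counterexample. A rigid monomial involves every variable, so it is substitution-rigid by \eqref{add}, which holds in every $\KK$-domain. A rigid binomial is substitution-rigid by \cite[Theorem 1]{Kbin}.
\end{remark}

\end{document}
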